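\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Ai{\Q_{p\to\infty}}
\def\e{\epsilon}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\bP{\mathbf{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Supercongruences of infinite order are identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen gave an algorithm for proving supercongruences, which is conjecturally a decision procedure. We give an unconditional decision procedure for the supercongruences that hold modulo every power of $p$. It applies to the $p$-th coefficients of all $G$-functions over $\Q$, and in particular to all multiple binomial sums. We also show that a primitive linear form in independent sequences of this kind is divisible by $p^N$ only on a set of primes of upper logarithmic density $O((\log\log N)^{-1/2})$.
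\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The order of a supercongruence}
Let $a_p$ and $a'_p$ be rational numbers depending on a prime $p$. We say that they satisfy a \emph{supercongruence of order $N$} if
\[
a_p\equiv a'_p \mod p^N\quad\text{for all large $p$}.
\]
The supercongruence has \emph{infinite order} if this is true for every $N$, with a threshold for $p$ that may depend on $N$. Equivalently, $(a_p)=(a'_p)$ in the ring $\Ai$ of sequences in $\prod_p\Q_p$ with valuation bounded below, taken modulo the sequences with valuation tending to infinity.

Rosen \cite{Ros16} proves supercongruences by expanding both sides in the MHS algebra, a subring of $\Ai$ built from multiple harmonic sums. One of his examples concerns the Ap\'ery numbers $b_n=\sum_k\binom nk^2\binom{n+k}k^2$:
\begin{equation}\label{apery}
\binom{2p}{p}b_{p-1}\equiv 2\mod p^5 .
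\end{equation}
When his algorithm finds no proof, the conclusion that the congruence is false rests on two conjectures. Our subject is this negative direction. We treat it for a class of quantities that reaches well outside the MHS algebra.

\subsubsection{$G$-sequences}
\begin{definition}
A sequence $(a_n)_{n\ge0}$ in $\Q$ is a \emph{$G$-sequence} if $\sum a_nz^n$ is a $G$-function. This means that $a_n$ satisfies a linear recurrence with polynomial coefficients, and that $|a_n|$ and the common denominator of $a_0,\dots,a_n$ are $e^{O(n)}$.
\end{definition}

These sequences form a ring under termwise operations, which is stable under partial summation. It contains the multiple binomial sums \cite{BLS}, and more generally the balanced multisums of \cite{Gar} with rational values. It also contains the multiple harmonic sums, the truncated multiple polylogarithms of \cite[\S8]{Ros16}, and the truncations of series ${}_{k+1}F_k$ with rational parameters and argument. For a $G$-sequence, $v_p(a_p)$ is bounded below (see \S\ref{sstrans}), so $(a_p)\in\Ai$.

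Given finitely many $G$-sequences, choose linear differential equations for their generating functions, and let $\Sigma$ be the set of their singular points in $\mathbb C^\times$. A \emph{modulus} for the family is an integer $q\ge 1$ divisible by the order of every root of unity of the form $\alpha/\alpha'$ with $\alpha,\alpha'\in\Sigma$. Sequences $a^{(1)},\dots,a^{(s)}$ are \emph{independent} on an arithmetic progression if no relation $\sum_i\rho_i(n)a^{(i)}_n=0$, with $\rho_i\in\Q[x]$ not all zero, holds for all large $n$ in the progression.

\subsection{Results}
A series $c\in\Q((\e))$ defines an element $c(p)$ of $\Ai$. The set of primes at which an element of $\Ai$ is divisible by $p^N$ is well defined up to a finite set. We measure it by the upper logarithmic density
\[
\bar\delta(S):=\limsup_{Y\to\infty}\frac1{\log Y}\sum_{p\in S,\ p\le Y}\frac{\log p}{p}.
\]

\begin{theorem}\label{main}
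Let $a^{(1)},\dots,a^{(s)}$ be $G$-sequences with modulus $q$, independent on a reduced class $h$ modulo $q$. There is a constant $C$ with the following property. For every $N\ge3$, and all $c_1,\dots,c_s\in\Q[[\e]]$ whose constant terms are not all zero, the set $S$ of primes $p\equiv h\bmod q$ with
\[
c_1(p)a^{(1)}_p+\dots+c_s(p)a^{(s)}_p\equiv0\mod p^N
\]
satisfies $\bar\delta(S)\le C/\sqrt{\log\log N}$.
\end{theorem}

The constant does not depend on the $c_i$. So a single bound limits the order of all such supercongruences among the given sequences, and one of sufficiently high order fails for most primes. This yields the decision procedure.

\begin{theorem}\label{dec}
Let $a$, $a'$ be $G$-sequences with modulus $q$. Then $a_p$ and $a'_p$ satisfy a supercongruence of infinite order if and only if $a_n=a'_n$ for all large $n$ prime to $q$. This can be decided algorithmically from recurrences and initial values for $a$ and $a'$.
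\end{theorem}

We also obtain an analogue in $\Ai$ of the Siegel--Shidlovskii theorem.

\begin{corollary}\label{alg}
Let $a^{(1)},\dots,a^{(s)}$ be $G$-sequences that are algebraically independent over $\Q(n)$ on every arithmetic progression. Then $a^{(1)}_p,\dots,a^{(s)}_p$ are algebraically independent over $\Q((p))$ in $\Ai$. In particular, this holds for the elements $\binom{2p}p$, $\binom{3p}p$, $b_{p-1}$ of the MHS algebra.
\end{corollary}

Thus \eqref{apery} cannot be corrected to a non-trivial relation of infinite order among these three quantities, even with Laurent series in $p$ as coefficients.

\begin{remark}
These results do not prove Rosen's conjectures, which predict the exact order of a supercongruence. They do not cover non-linear arguments such as $b_{p^2}$. Nor do they cover series involving infinitely many $G$-sequences, among which there are non-trivial relations \cite[\S2.3]{Ros16}. The proof uses primes of many different sizes at once, and gives no bound for the upper natural density.
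\end{remark}

\subsection{Outline}
Section \ref{secrec} expresses the value of a $G$-sequence at $p=m+n$ through a vector depending on $m$ and a transition matrix depending on $n$. Section \ref{secnorm} attaches a hypersurface to each $m$ and a formal curve to each $n$. A supercongruence at $m+n$ makes the two meet $p$-adically to high precision. In Section \ref{secaux} we construct a polynomial that vanishes to order about $Y/m$ along the $m$-th hypersurface, and we restrict it to one of the curves. The result is a non-zero integer divisible by $p^{\lfloor Y/p\rfloor}$ for every $p\in S$ in a long range, and its size gives Theorem \ref{main}. Section \ref{secapp} contains the two applications.

\subsection{Recent related work}
In \cite{Ros19}, Rosen derives the completeness of a motivic version of his algorithm from a period conjecture. Seki \cite{Sek} proves Rosen's lifting conjecture, assuming the dimension conjecture for finite multiple zeta values.

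The closest unconditional results we know concern individual congruences. Matsusaka \cite{Mat} shows that one of the Bernoulli numbers $B_{p-3}$, $B_{p-5}$ is non-zero modulo infinitely many $p$. Bachmann \cite{Bac} shows that there are infinitely many non-Wolstenholme primes and infinitely many non-Wieferich primes. Positive proportions are obtained in \cite{Wol,Wie}. These papers find the exact order of particular supercongruences, whereas Theorem \ref{main} gives a finite order for all $G$-sequences.

Several of our tools are borrowed. Auxiliary functions were combined with congruences modulo many primes by Perelli and Zannier \cite{PZ}. Lemma \ref{zero} is modeled on Shidlovskii's lemma, and Lemma \ref{variety} uses standard arguments of difference Galois theory \cite{PS}. Denominators as in Lemma \ref{theta} were studied by Farhi \cite{Far}. The restriction to integers without small prime factors is a form of the $W$-trick of Green and Tao \cite{GT}.

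\section{Recurrences}\label{secrec}
Throughout, $K=\Q(x)$.

\subsection{Relations on progressions}
\begin{lemma}\label{period}
Let $e_n$ be a $\Q[n]$-linear combination of shifts of $G$-sequences with modulus $q$. If $e_n=0$ for all large $n\equiv h\bmod q'$, where $q\mid q'$, then $e_n=0$ for all large $n\equiv h\bmod q$.
\end{lemma}

\begin{proof}
Write $\mu_q$ for the $q$-th roots of unity. The function $f(z)=\sum_{n\equiv h\,(q)}e_nz^n$ continues analytically along all paths avoiding $0$ and $\mu_q\Sigma$. By hypothesis,
\[
\sum_{\zeta\in\mu_{q'}/\mu_q}\zeta^{-h}f(\zeta z)
\]
is a polynomial. Suppose $f$ is not. Its non-zero coefficients have absolute value at least $e^{-O(n)}$, so $f$ has a finite circle of convergence, and a singularity $\alpha\in\mu_q\Sigma$ on it. For $\zeta\notin\mu_q$ we have $\zeta\alpha\notin\mu_q\Sigma$, by the choice of $q$. So exactly one term of the sum is singular at $\alpha$, a contradiction.
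\end{proof}

\subsection{Transition matrices}\label{sstrans}
We use the following theorems of Andr\'e, the Chudnovskys and Katz; see \cite[Ch.~IV--VI]{And89} and \cite[\S3]{And00}.
\begin{itemize}
\item The minimal differential operator of a $G$-function is a $G$-operator, and a product of $G$-operators is a $G$-operator.
\item A $G$-operator is Fuchsian with rational exponents, and its solutions in $\Q[[z]]$ are $G$-functions.
\end{itemize}
Consider the recurrence attached to the minimal operator $\mathcal L$ of $\sum a_nz^n$. Its two extreme coefficients are shifts of the indicial polynomials at $0$ and $\infty$. They therefore have rational roots and equal degrees, and no other coefficient has larger degree. A fixed linear polynomial contributes at most one factor of a large prime $p$ to the product of its non-zero values at $1,\dots,p$. Hence $v_p(a_p)$ is bounded below. Moreover, every rational sequence that satisfies the recurrence for large $n$ is a $G$-sequence, since its generating function is killed by $(d/dz)^j\mathcal L$ for some $j$.

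From here to the end of Section \ref{secaux} we assume the hypotheses of Theorem \ref{main}. The letter $C$ denotes constants that depend only on the sequences, $q$ and $h$.

\begin{lemma}\label{system}
There are column vectors $u_m\in\Q^r$, a matrix $A\in\GL_r(K)$ and a positive multiple $n_0$ of $q$ with the following properties.
\begin{enumerate}
\item The coordinates of $u_m$ are $G$-sequences, beginning with $a^{(1)}_m,\dots,a^{(s)}_m$. They are independent on every progression inside the class $h\bmod q$, and $u_{m+q}=A(m)u_m$ for all large $m$ in this class.
\item For positive multiples $n$ of $q$, the matrix
\[
A_n(y):=A(y-q)A(y-2q)\cdots A(y-n)
\]
is regular and invertible at all integers $y\le -n_0$.
\item We can write $A_n=B_n/d_n$, where $d_n$ and the entries of $B_n$ lie in $\Z[1/n!][y]$, and $d_n$ has no integer zero $\le-n_0$. The entries of $B_n$ are integer-valued, have degree at most $Cn$, and are $e^{O(n)}$ on each fixed complex disc.
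\end{enumerate}
\end{lemma}

\begin{proof}
The direct sum of the companion systems of the recurrences is a system $\hat u_{m+1}=\hat A(m)\hat u_m$, valid for large $m$. Here $\hat A=\tilde A/d$, where $d\in\Z[x]$ is a product of $\mu$ linear factors and $\tilde A$ has entries in $\Z[x]$ of degree at most $\mu$. Fix a large $k_0$ and put $\Phi_k=\hat A(k-1)\cdots\hat A(k_0)$. The entries of $\Phi_k$ are $G$-sequences. So is $1/\det\Phi_k$, a hypergeometric term with equally many upper and lower parameters, all rational. Hence so are the entries of $\Phi_k^{-1}$.

For integers $y\ge k_0+n$ we have
\begin{equation}\label{prod}
\tilde A(y-1)\cdots\tilde A(y-n)=d(y-1)\cdots d(y-n)\,\Phi_y\Phi_{y-n}^{-1}.
\end{equation}
For all integers $\alpha,\alpha'$, the number $\alpha^n\prod_{j=1}^n(\alpha j+\alpha')$ is divisible by $n!$. So there is a positive integer $E_n\le C^n$ such that $E_n/n!^\mu$ times \eqref{prod} is integral at the $\mu n+1$ consecutive integers starting from $k_0+n$. Thus
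\[
\hat B_n(y):=\frac{E_n}{n!^\mu}\tilde A(y-1)\cdots\tilde A(y-n)
\]
is integer-valued. It is $e^{O(n)}$ on a fixed disc, because each factor is $O(n^\mu)$ there.

Among the coordinates of $\hat u$, choose a maximal set that contains the $a^{(i)}$ and is independent on $h\bmod q$. Call it $u=\pi\hat u$, where $\pi$ is a coordinate projection. By Lemma \ref{period}, it is independent on every progression in that class. By maximality, $\hat u_m=J(m)u_m$ for large $m\equiv h$, with $J$ a matrix over $K$. Put $A(x)=\pi\hat A(x+q-1)\cdots\hat A(x)J(x)$. Then (1) holds, and independence gives
\[
\pi J=1,\qquad \hat A(x+q-1)\cdots\hat A(x)J(x)=J(x+q)A(x).
\]
So $A$ is invertible and $A_n(y)=\pi\hat A(y-1)\cdots\hat A(y-n)J(y-n)$. Let $f\in\Z[x]$ clear the denominators of $J$, and take $B_n(y)=\pi\hat B_n(y)\,(fJ)(y-n)$. Then (2) and (3) hold once $n_0$ is large.
\end{proof}

\section{A norm form}\label{secnorm}

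\subsection{Formal curves}
Let $X$ be an $r\times r$ matrix of indeterminates. For positive multiples $k$ of $q$, put
\[
\phi_k(x,X)=(x-k,\,XA_k(x)),\qquad \sigma_kP=P\circ\phi_k\quad(P\in K[X]).
\]
Each $\sigma_k$ is a ring automorphism, and $\phi_k\phi_{k'}=\phi_{k+k'}$. For multiples $n>n_0$ of $q$, let $z_n=(-n,A_{n-n_0}(-n_0))$, so that $\phi_k(z_n)=z_{n+k}$.

For $q\mid Q$, let $I(Q)\subset K[X]$ be the ideal spanned by the forms in $X$ that vanish at $z_n$ for all large multiples $n$ of $Q$. Choose $Q_0$ such that $I:=I(Q_0)$ is maximal among these ideals. Then
\begin{equation}\label{stable}
I(Q)=I\quad\text{whenever }Q_0\mid Q.
\end{equation}
Put $\cR=K[X]/I$.

\begin{lemma}\label{variety}
The ring $\cR\otimes_K\overline K$ is a domain. There are a multiple $n_1>n_0$ of $Q_0$ and a matrix $\beta\in\GL_r(\Q[[\e]])$ such that, for every multiple $n>n_1$ of $Q_0$, the formal curve
\[
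z_n(\e):=\big(\e-n,\ \beta(\e)A_{n-n_1}(\e-n_1)\big)
\]
is a zero of $I$ and satisfies $z_n(0)=z_n$.
\end{lemma}

\begin{proof}
The ideal $I$ is radical and $\sigma_{Q_0}I=I$. So for some multiple $Q$ of $Q_0$, the map $\sigma_Q$ fixes each minimal prime of $I$. Take finite sets of generators for these primes. One of the sets vanishes at $z_n$ for infinitely many multiples $n$ of $Q$, and then by invariance for all large ones. By \eqref{stable}, that prime is $I$.

Let $Z$ be the integral $\Q$-variety defined by $I\cap\Q[x,X]$. The projection from $Z$ to the $x$-line is smooth on a dense open set, which is stable under scaling $X$. By the definition of $I$, this set contains $z_{n_1}$ for some multiple $n_1>n_0$ of $Q_0$. Hensel's lemma gives a formal section $(\e-n_1,\beta(\e))$ through that point. Its image under $\phi_{n-n_1}$ is $z_n(\e)$.

Let $K'$ be the algebraic closure of $K$ in the fraction field of $\cR$. It is a finite extension of $K$, preserved by $\sigma_{Q_0}$. Its branch points on the affine line form a finite set that is invariant under translation by $Q_0$, so there are none. Hence $K'=k(x)$ for a number field $k$. The local ring of $Z$ at $z_{n_1}$ is normal, so it contains $k$, and its residue field is $\Q$. Thus $K'=K$, which proves the first assertion.
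\end{proof}

\subsection{Hypersurfaces}
By Noether normalization, there are linear forms $\lambda=(\lambda_1,\lambda_2,\dots)$ in $X$ with integer coefficients, algebraically independent over $K$ in $\cR$, such that $\cR$ is finite over $K[\lambda]$. Let $g$ be the degree of this extension. Let $W$ be a row and $U$ a column of $r$ indeterminates.

The norm of $WXU$ from $\cR$ to $K[\lambda]$ is homogeneous of degree $g$ in each of $\lambda$, $W$ and $U$. By the Cayley--Hamilton theorem, it is a multiple of $WXU$ in $\cR[W,U]$. After clearing denominators we obtain a non-zero $K$-multiple $F\in\Z[x,\lambda,W,U]$ of the norm, and $F^*\in\Z[x,X,W,U]$, with
\begin{equation}\label{norm}
F(x,\lambda(X),W,U)\equiv (WXU)\,F^*\mod I .
\end{equation}

\begin{lemma}\label{nonzero}
Let $w_0\in\Q^r$ be a non-zero row. For all large $m\equiv h\bmod q$, the polynomial $F(m,\lambda,w_0,u_m)\in\Q[\lambda]$ is non-zero.
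\end{lemma}

\begin{proof}
The space $\cU=\{U\in K^r:w_0XU\in I\}$ is not all of $K^r$, because the matrix part of each $z_n$ is invertible. Write $\cU=\ker\rho$ for a non-zero matrix $\rho$ over $K$. If $U\in\overline K^r$ and $\rho U\ne0$, then $w_0XU$ is non-zero in the domain $\cR\otimes\overline K$, so it has non-zero norm. By the Nullstellensatz, a power of each entry of $\rho U$ lies in the ideal of $K[U]$ generated by the $\lambda$-coefficients of $F(x,\lambda,w_0,U)$. So for large $m$, the vanishing of $F(m,\lambda,w_0,u_m)$ implies $\rho(m)u_m=0$.

Applying $\sigma_{Q_0}$ shows that $A_{Q_0}(x)U(x-Q_0)\in\cU$ whenever $U\in\cU$. Hence $\rho(x)A_{Q_0}(x)=\rho'(x)\rho(x-Q_0)$ for some matrix $\rho'$ over $K$. If $\rho(m)u_m=0$ for one large $m\equiv h$, the same therefore holds at $m+Q_0$, $m+2Q_0$, and so on. This contradicts Lemma \ref{system}(1).
\end{proof}

\section{The auxiliary polynomial}\label{secaux}

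\subsection{Two elementary lemmas}
For $N\ge2$, put
\[
\Theta_N(D):=\gcd\big(D!,\ \lcm(1,\dots,D)^N\big).
\]

\begin{lemma}\label{theta}
Let $f$ be an integer-valued polynomial of degree at most $D$, and let $a\in\Z$. The coefficients of $1,\e,\dots,\e^{N-1}$ in $\Theta_N(D)f(a+\e)$ are integers. For $D\ge N^2$ we have $\log\Theta_N(D)\ll D\log N$, with an absolute constant.
\end{lemma}

\begin{proof}
The polynomial $f(a+\e)$ is an integer combination of $1$ and the polynomials $\binom\e k=\pm\frac\e k\prod_{i<k}(1-\frac\e i)$ with $1\le k\le D$. This gives the first claim. The primes $\ell\le D/N$ contribute at most $\pi(D/N)N\log D\ll D$ to $\log\Theta_N(D)$. The others contribute at most $\sum_{D/N<\ell\le D}D\log \ell/(\ell-1)\ll D\log N$.
\end{proof}

We also note that, by Cauchy's estimate on $|\e|=1$, the coefficients of $\binom{a+\e}{k}$ have absolute value at most $2^{|a|+k}$.

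\begin{lemma}\label{box}
Let $\Lambda\subset\Z^R$ be generated by $R'$ linearly independent vectors of length at most $E_1$, and let $E_2\ge 1$. The vectors of $\Z^R$ with coordinates in $[-E_2,E_2]$ lie in at most $E_1^{R'}(5RE_2)^{R-R'}$ classes modulo $\Lambda$.
\end{lemma}

\begin{proof}
Project to $R'$ coordinates on which the minor of the generators has the largest absolute value. The image of $\Lambda$ has index at most $E_1^{R'}$. By Cramer's rule, each other coordinate on $\Lambda$ is a combination of the chosen ones with coefficients in $[-1,1]$.

Suppose $v$ and $v_0$ lie in the box and have congruent projections. Then $v-v_0$ is congruent modulo $\Lambda$ to a vector with zero projection, whose other $R-R'$ coordinates are bounded by $2(R'+1)E_2$. There are at most $(5RE_2)^{R-R'}$ such vectors.
\end{proof}

\subsection{Parameters}
Extend $(c_1,\dots,c_s)$ by zeros to a row $c$ of length $r$. Write
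\begin{equation}\label{defw}
c(\e)A_{n_1}(\e)\beta(\e)^{-1}=\e^jw(\e),\qquad w\in\Q[[\e]]^r,\quad w(0)\ne0.
\end{equation}
Since $c(0)\ne0$, we have $|j|\le j_0$ for some $j_0$ independent of $c$.

Let $T$ be an integer that is large independently of $c$. Let $Y$ be large in terms of $T$ and $c$. The constants $C$, $C_1$ do not depend on $c$, $T$ or $Y$, but those implied by $O(\cdot)$ may depend on $c$ and $T$. Put
\[
Q=Q_0\prod_{\ell\le\frac12\log T}\ell,\qquad \eta=\sqrt{\frac{\varphi(Q)}{Q}},\qquad D=\lfloor\eta Y\rfloor,\qquad M=\frac Y{T^3},
\]
where $\ell$ runs over primes. By the prime number theorem and Mertens' theorem,
\begin{equation}\label{eta}
Q\le T,\qquad \frac1T\le\eta\le\frac{C}{\sqrt{\log\log T}}.
\end{equation}

Next we choose the precision. Put
\[
L_0=gT^2,\qquad \kappa=(L_0+1)^{r^2+r},\qquad \Gamma=2\kappa T^4 .
\]
Let $\Omega\subset\Q[[\e]]$ be the span of the monomials of degree at most $L_0$ in the entries of $w$. Its non-zero elements have at most $(L_0+1)^r$ different orders in $\e$. So there is a positive multiple $N\le((L_0+1)^r+1)\Gamma$ of $\Gamma$ such that
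\begin{equation}\label{gap}
\text{no element of $\Omega$ has order in $[N-\Gamma,N)$.}
\end{equation}
We have $2T\le N$ and $N+j_0\le T^C$.

Finally we choose the degree. Let $V_k\subset(\Q[\e]/\e^N)[\lambda]$ be the $\Z$-span of the products of a monomial of degree $k$ in $w(\e)$ with a monomial of degree $k$ in $\lambda$. It is a free abelian group, of rank $R_k$ say, and $V_kV_{k'}\subset V_{k+k'}$. We fix a basis of each $V_k$. Multiplication by $\lambda_1w_i$, where $w_i(0)\ne0$, shows that $R_k$ is non-decreasing. Since $R_0=1$ and $R_{L_0}\le\kappa$, one of the $T$ values $L=gT,2gT,\dots,L_0$ satisfies
\begin{equation}\label{rank}
\frac{R_{L-gT}}{R_L}\ge\kappa^{-1/T}\ge1-\frac1{\log T}.
\end{equation}
We fix this $L$ and put $R=R_L$.

\subsection{Construction}
Call an integer $m$ \emph{admissible} if
\[
Y/T<m\le Y,\qquad m\equiv h\bmod q,\qquad \gcd(m,Q)=1.
\]
For such $m$, let $\Delta_m$ be the common denominator of the $u_k$ with $k\le 2m$, and put
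\[
t_m=\lfloor Y/m\rfloor<T,\qquad F_m=F(m,\lambda,w(\e),\Delta_mu_m)\in V_g .
\]
As a polynomial in $\lambda$ and $w$, this has integer coefficients bounded by $e^{Cm}$. By Lemma \ref{nonzero}, $F_m$ is non-zero modulo $\e$, so it is not a zero divisor.

\begin{lemma}\label{aux}
There is a non-zero polynomial
\begin{equation}\label{defP}
P(x)=\Theta_N(D)\sum_{k=0}^D\binom xk\,v_k,\qquad v_k\in V_L,
\end{equation}
with the following properties. The coordinates of the $v_k$ are bounded by $\exp(C\eta Y\log T)$. For every admissible $m$ and $0\le i<t_m$,
\begin{equation}\label{cond}
\frac{P^{(i)}(m)}{i!}\in\Lambda_{m,i}:=F_m^{\,t_m-i}\,V_{L-g(t_m-i)}.
\end{equation}
\end{lemma}

\begin{proof}
Consider all polynomials \eqref{defP} for which the $v_k$ have coordinates in $[0,E]$, where $1\le E\le\exp(Y\log T)$. There are at least $E^{R\eta Y}$ of them. By Lemma \ref{theta}, each $P^{(i)}(m)/i!$ in \eqref{cond} lies in $V_L$ and has coordinates bounded by $\exp(CY\log T)$.

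Multiplying a basis of $V_{L-g(t_m-i)}$ by $F_m^{t_m-i}$ gives independent generators of $\Lambda_{m,i}$. Their lengths are at most $\exp(Cmt_m+O(1))$, and $mt_m\le Y$. By \eqref{rank}, the corank of $\Lambda_{m,i}$ in $V_L$ is at most $R/\log T$. So Lemma \ref{box} shows that $P^{(i)}(m)/i!$ takes at most $\exp(C_1RY)$ values modulo $\Lambda_{m,i}$.

The number of pairs $(m,i)$ is at most
\[
\sum_{\substack{Y/T<m\le Y\\ \gcd(m,Q)=1}}\frac Ym\le2\eta^2\,Y\log T .
\]
Hence the family of all these classes takes at most $\exp(2C_1\eta^2RY^2\log T)$ values. Take $E=\exp(3C_1\eta Y\log T)$, which is allowed by \eqref{eta} because $T$ is large. Then two of our polynomials give the same classes, and their difference satisfies \eqref{cond}.
\end{proof}

\subsection{Non-vanishing}
For multiples $n>n_1$ of $Q$, put
\[
\gamma_n(\e)=\beta(\e)B_{n-n_1}(\e-n_1).
\]
This is the matrix part of $z_n(\e)$ multiplied by the unit $d_{n-n_1}(\e-n_1)$ of $\Q[[\e]]$. For $f\in(\Q[\e]/\e^N)[x,\lambda]$, let $f\langle n\rangle\in\Q[\e]/\e^N$ be the result of substituting $x=\e-n$ and $\lambda=\lambda(\gamma_n(\e))$.

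\begin{lemma}\label{zero}
There is a multiple $n$ of $Q$ with $n_1<n\le M$ and $P\langle n\rangle\ne0$.
\end{lemma}

\begin{proof}
Take a basis of $\Omega$ whose elements have distinct orders. By \eqref{gap} we can write $P\equiv\sum_\alpha\omega_\alpha P_\alpha\bmod\e^N$, where the $\omega_\alpha\in\Omega$ have distinct orders less than $N-\Gamma$. The $P_\alpha\in\Q[x,\lambda]$ are non-zero, homogeneous of degree $L$ in $\lambda$, and of degree at most $D$ in $x$. None of them lies in $I$, since the forms $\lambda$ are algebraically independent in $\cR$.

Regard $\bP=(P_\alpha)$ as a tuple of forms of degree $L$ in $K[X]$. Such tuples make up a $K$-vector space of dimension at most $\kappa$. For a tuple $\bP'$, set
\[
\bP'[n]=\sum_\alpha\omega_\alpha P'_\alpha(z_n(\e)).
\]
Then $(\sigma_k\bP')[n]=\bP'[n+k]$, and $(f\bP')[n]=f(\e-n)\bP'[n]$ for $f\in K$.

Suppose the lemma is false. By homogeneity, $\ord_\e\bP[n]\ge N$ for all multiples $n$ of $Q$ in $(n_1,M]$. On the other hand, consider the $\omega_\alpha$ of least order. By \eqref{stable}, there is a multiple $n'>M$ of $Q$ with $P_\alpha(z_{n'})\ne0$. Then $\ord_\e\bP[n']<N-\Gamma$.

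The $K$-span of all the tuples $\sigma_{iQ}\bP$, $i\ge0$, has a basis of the form $\bP,\sigma_Q\bP,\dots,\sigma_{(k-1)Q}\bP$ with $k\le\kappa$. Let $\Xi\in K$ be a non-zero $k\times k$ minor of the coefficient matrix of this basis. Its numerator has degree at most $\kappa D+O(1)$. Let $n$ be a multiple of $Q$ with $n_1<n\le M-\kappa Q$. Cramer's rule gives
\[
\Xi\cdot\sigma_{n'-n}\bP=\sum_{i<k}\Xi_i\cdot\sigma_{iQ}\bP,
\]
where the $\Xi_i\in K$ are regular at $x=-n$ by Lemma \ref{system}(2). Evaluating on the curve $z_n(\e)$, we get
\[
\Xi(\e-n)\,\bP[n']=\sum_{i<k}\Xi_i(\e-n)\,\bP[n+iQ].
\]
The right side has order at least $N$. So $\Xi$ vanishes at $-n$ to order greater than $\Gamma$. Summing over $n$ gives
\[
\kappa D+O(1)\ge\Gamma\Big(\frac MQ-O(1)\Big)\ge2\kappa Y-O(1),
\]
which is false for large $Y$.
\end{proof}

\subsection{Divisibility}
Fix $n$ as in Lemma \ref{zero}. Let $S$ be the set of primes $p\equiv h\bmod q$ with $c(p)u_p\equiv0\bmod p^{N+j_0}$. Put $\cO_p=\Z_{(p)}[\e]/\e^N$, so that $\cO_p/(\e-p)=\Z/p^N$.

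\begin{lemma}\label{div}
If $p\in S$ and $2Y/T<p\le Y$, then $P\langle n\rangle\in(\e-p)^{\lfloor Y/p\rfloor}\cO_p$.
\end{lemma}

\begin{proof}
Put $m=p-n$. Since $Q\mid n$ and $p>Q$, the integer $m$ is admissible. We also have $n<p\le 2m$ and $t_m\ge\lfloor Y/p\rfloor$. As $p$ is large and exceeds $n$, the entries of $w$, $\beta$ and $\gamma_n$ define elements of $\cO_p$.

By \eqref{defw}, we have $c(p)u_p=p^j(w\beta)(p)\,u_{p-n_1}$ in $\Ai$, on the class $h\bmod q$. Since $p\in S$ is large and $\Delta_mu_{p-n_1}$ is integral, the element $w\beta\,\Delta_mu_{p-n_1}$ of $\cO_p$ vanishes modulo $\e-p$. Also
\[
B_{n-n_1}(p-n_1)\,u_m=d_{n-n_1}(p-n_1)\,u_{p-n_1},
\]
and $d_{n-n_1}(p-n_1)$ is $p$-integral. Hence
\[
w\gamma_n\Delta_mu_m\in(\e-p)\cO_p.
\]
The ideal $I$ is homogeneous, so it vanishes at $(\e-n,\gamma_n)$. We substitute this point in \eqref{norm}, with $W=w$ and $U=\Delta_mu_m$. Using $\e-n\equiv m\bmod (\e-p)$, we find
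\[
F_m\langle n\rangle\in(\e-p)\cO_p,\qquad (x-m)\langle n\rangle=\e-p .
\]

Finally, $v_p(D!)\le D/(p-1)\le N$, so $v_p(\Theta_N(D))=v_p(D!)$. Thus every Taylor coefficient of $P$ at $m$ lies in $V_L\otimes\Z_{(p)}$. By \eqref{cond}, every term of $P=\sum_i(x-m)^iP^{(i)}(m)/i!$ is mapped into $(\e-p)^{t_m}\cO_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{system}(3) and \ref{theta}, there is a positive integer $\Theta'\le\exp(CM\log N)$ that clears the denominators of $w$ and $\gamma_n$ modulo $\e^N$. By Cauchy's estimate, the coefficients of $\gamma_n$ modulo $\e^N$ are bounded by $e^{CM}$. So $(\Theta')^{2L}P\langle n\rangle$ has integer coefficients. Let $\xi$ be its non-zero coefficient of lowest order. Lemmas \ref{theta} and \ref{aux} give
\begin{align*}
\log|\xi|&\le C\eta Y\log T+CD\log N+CLM\log N+O(\log Y)\\
&\le C\eta Y\log T,
\end{align*}
because $N\le T^C$ and $LM\le gY/T\le g\eta Y$.

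By Lemma \ref{div}, $\xi$ is divisible by $p^{\lfloor Y/p\rfloor}$ for every $p\in S$ with $2Y/T<p\le Y$. Since $\lfloor Y/p\rfloor\ge Y/(2p)$, we obtain
\[
\sum_{\substack{p\in S\\2Y/T<p\le Y}}\frac{\log p}p\le C\eta\log T
\]
for all large $Y$. Apart from a bounded part, the interval $[1,Y]$ is covered by at most $\log Y/\log(T/2)$ intervals of this shape. Therefore
\[
\bar\delta(S)\le C\eta\le\frac{C}{\sqrt{\log\log T}}.
\]
Recall that $N+j_0\le T^C$. Given a large exponent $N^*$, take $T=\lfloor(N^*)^{1/C}\rfloor$ with this last constant. Then $S$ contains all but finitely many of the primes $p\equiv h$ with $c(p)u_p\equiv0\bmod p^{N^*}$, which proves the theorem for $N^*$. The remaining bounded exponents are covered by enlarging the constant.
\end{proof}

\section{Applications}\label{secapp}

\subsection{The decision procedure}
\begin{proof}[Proof of Theorem \ref{dec}]
The condition is clearly sufficient. If it fails, then $e=a-a'$ is non-zero infinitely often on some reduced class $h\bmod q$. So the single sequence $e$ is independent on that class. The primes in the class have logarithmic density $1/\varphi(q)$. By Theorem \ref{main} with $c_1=1$, the congruence $e_p\equiv0\bmod p^N$ fails for infinitely many $p$ once $N$ is large.

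To decide the condition, compute differential equations for the generating functions, and from their singular points a modulus $q$. For each reduced class $h$, compute a recurrence for $n\mapsto e_{qn+h}$ whose extreme coefficients are non-zero. Beyond the integer roots of those coefficients, the recurrence can be run in both directions. So the sequence is eventually zero if and only if one block of consecutive terms in that range vanishes, the length of the block being the order of the recurrence.
\end{proof}

\subsection{Algebraic independence}
\begin{proof}[Proof of Corollary \ref{alg}]
A polynomial relation is a linear relation among finitely many monomials in the $a^{(i)}$. These monomials are $G$-sequences, and they are independent on every progression. After multiplying by a power of $p$, we may assume that the coefficients lie in $\Q[[p]]$ and that one of them has non-zero constant term. By Theorem \ref{main}, for large $N$ the relation fails modulo $p^N$ for infinitely many $p$.

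The $n$-th roots of $\binom{2n}n$, $\binom{3n}n$ and $b_{n-1}$ tend to $4$, $27/4$ and $(1+\sqrt2)^4$. These limits are multiplicatively independent, so distinct monomials in the three sequences have distinct exponential growth rates. In a non-trivial combination of monomials over $\Q[n]$, one term therefore dominates the others. Hence the three sequences are algebraically independent on every progression.
\end{proof}

\end{document}
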